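# Few Rebuilds Suffice: Optimal Approximation for Unconstrained Submodular Maximization under Insertions, Deletions and Sliding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-monotone submodular objectives arise in graph cuts, data summarization and revenue maximization, where the available elements often change over time. We study how to maintain an approximate maximizer of a non-negative submodular function over a changing set of elements. For static inputs, the best ratio achievable with polynomially many value queries is $1/2$. To our knowledge, no algorithm with sublinear update cost was known to approach this ratio, even when elements are only inserted. We give a deterministic $(1/2-\epsilon)$-approximation for insertion-only sequences and sliding windows whose amortized query complexity depends only on $\epsilon$. For deletions in an unknown order chosen by an adaptive adversary, we obtain the same ratio with $O_\epsilon(\log n)$ expected amortized queries. This determines the optimal approximation ratio in all three settings.

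## 1 Introduction

Unconstrained Submodular Maximization (USM) generalizes maximum cut and maximum directed cut, and it is a standard subroutine in constrained submodular optimization. In applications its input is rarely fixed. New items join a catalogue, sellers withdraw, and old records expire. Solving the problem again after every change is expensive.

Let $f:2^{\mathcal N}\to\mathbb R_{\ge0}$ be submodular, that is, $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq\mathcal N$. A sequence of insertions and deletions defines sets $V_0=\emptyset,V_1,V_2,\dots$ of *alive* elements. After update $t$, an algorithm must output an approximate solution to

$$\max\{f(S):S\subseteq V_t\}.\tag{1}$$

The static problem is well understood. Linearly many value queries give the ratio $1/2$ (Buchbinder et al., 2015a), and any larger constant requires exponentially many (Feige et al., 2011). In the dynamic problem, a uniformly random subset gives $1/4$ without queries, while recomputation gives $1/2$ with $\Theta(|V_t|)$ queries per update. Recent work improves on $1/4$ at sublinear cost (see Section 2). This raises the question of whether the static ratio can be approached at a small update cost, even for insertions alone.

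Deletions raise a second question. An adversary who watches the output can repeatedly remove its most valuable elements while leaving the optimum almost unchanged. Can the static ratio be maintained cheaply against such an adversary?

We answer both questions affirmatively. Below, $n$ bounds the number of elements alive at any time.

- For insertion-only sequences and sliding windows, we give a deterministic algorithm, **WindowRebuild**, with ratio $1/2-\epsilon$ and $O(\epsilon^{-3}\log\frac1\epsilon)$ amortized queries. This cost is independent of $n$, of the window length and of the range of $f$.

- For deletion-only sequences, we give a randomized algorithm, **RandomRepair**, with ratio $1/2-\epsilon$ and $O(\epsilon^{-3}\log\frac n\epsilon)$ expected amortized queries. It does not know the deletion order, and the adversary may be adaptive. The ratio holds after every update with probability one.

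- RandomRepair also handles interleaved insertions and deletions. If no element's lifetime contains more than $\nu$ pairwise disjoint lifetimes of other elements, its cost grows by a factor $O(\nu+1)$.

The constant $1/2$ cannot be improved in any of these settings with subexponentially many queries. Both algorithms use a static algorithm as a black box and lose only a factor $1-\epsilon$ in its ratio. All proofs are in the appendices.

## 2 Related Work

**Dynamic Algorithms:** Lattanzi et al. (2020) and Monemizadeh (2020) studied dynamic maximization of monotone functions under a cardinality constraint. Chen and Peng (2022) obtained a $(1-1/e-\epsilon)$-approximation for its insertion-only version. Banihashem et al. (2023) treated non-monotone functions under a cardinality constraint, with an update cost polynomial in the cardinality bound. In Problem (1), that bound would be $n$.

The closest work is by Hajiaghayi (2026), who obtains ratios above $1/4$ for USM with sublinear amortized query complexity. His results cover arbitrary update sequences, and ours do not supersede them in that generality. An earlier manuscript (Anonymous, 2025), whose bounds we quote from memory, gives a ratio of about $0.3$ with $O(\sqrt n)$ amortized queries for insertions, and for deletions in a known order. Buchbinder et al. (2015b) obtain $1/e$ in a more restrictive insertion-only model, where a discarded element can never return. Table 1 compares the bounds for Problem (1).

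*Table 1: Approximation for dynamic unconstrained submodular maximization.*

| Source | Updates | Ratio | Amortized queries |
|---|---|---|---|
| Random subset (Feige et al., 2011) | arbitrary | $1/4$ | $0$ |
| Recomputation (Buchbinder et al., 2015a) | arbitrary | $1/2$ | $O(n)$ |
| Anonymous (2025) | insertions, or deletions in known order | about $0.3$ | $O(\sqrt n)$ |
| Hajiaghayi (2026) | arbitrary | above $1/4$ | sublinear |
| WindowRebuild (this work) | insertions, sliding windows | $1/2-\epsilon$ | $O(\epsilon^{-3}\log\frac1\epsilon)$ |
| RandomRepair (this work) | deletions in unknown order | $1/2-\epsilon$ | $O(\epsilon^{-3}\log\frac n\epsilon)$ |

**Techniques:** Several disjoint greedy solutions are used to control non-monotonicity by Han et al. (2020), Feldman et al. (2020) and Han et al. (2021), and in streaming by Alaluf et al. (2020). We use such sets to measure how far the optimum can have moved. Lazy recomputation is familiar from dynamic matching (Gupta and Peng, 2013), as is spreading a solution to withstand deletions (Bernstein et al., 2020). Our handling of windows uses the folklore simulation of a queue by two stacks. Lemma 6 uses the bound on sums of positive prefix marginals that appears in Iyer et al. (2013) and Graur et al. (2026).

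## 3 Preliminaries and Notations

We write $f(u\mid X)=f(X\cup\{u\})-f(X)$, $\mathrm{OPT}(X)=\max_{S\subseteq X}f(S)$ and $x^+=\max\{x,0\}$. Submodularity gives $f(u\mid X)\ge f(u\mid Y)$ whenever $X\subseteq Y$ and $u\notin Y$. We do not assume $f(\emptyset)=0$. Throughout,

$$\epsilon\in(0,1/3],\qquad \ell=\lceil 12/\epsilon\rceil.$$

A *sample* of a set contains each of its elements independently with probability $1/\ell$.

**Lemma 1** (Buchbinder et al., 2014). *Let $g$ be non-negative and submodular. If a random set $R$ contains each element with probability at most $p$, not necessarily independently, then $\mathbb E[g(R)]\ge(1-p)g(\emptyset)$.*

### 3.1 Static Setting

Our algorithms call a deterministic routine $\mathrm{Static}(X)$. It returns $S\subseteq X$ with $f(S)\ge\alpha\,\mathrm{OPT}(X)$ using at most $q|X|$ queries, where $\alpha\ge1/3$ and $q\ge1$. We use three published results about USM on $n$ elements.

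- **(F1)** For every $\eta>0$, there is a deterministic $(1/2-\eta)$-approximation making $O(n/\eta)$ queries (Buchbinder and Feldman, 2018).
- **(F2)** With $O(n)$ queries, deterministic double greedy achieves $1/3$ and randomized double greedy achieves $1/2$ in expectation (Buchbinder et al., 2015a).
- **(F3)** For every fixed $\eta>0$, an expected ratio of $1/2+\eta$ requires $2^{\Omega(n)}$ queries (Feige et al., 2011).

### 3.2 Dynamic Setting

Each update inserts or deletes one element, and future updates are unknown. To simplify notation, each element is inserted at most once. We measure cost by the number of value queries. Our algorithms query only subsets of the currently alive elements.

**Definition 1.** A sequence is a *sliding-window sequence* if every deletion removes the oldest alive element. It is *deletion-only* if all insertions precede all deletions.

The window length may vary, so insertion-only sequences are sliding-window sequences. In a deletion-only sequence the initial insertions load the instance, and all queries made during them are counted.

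**Definition 2.** The *lifetime* of an element is the time interval from its insertion to its deletion. It is unbounded if the element is never deleted. The *nesting number* $\nu(u)$ is the largest number of other, eventually deleted elements whose lifetimes are pairwise disjoint and contained in the lifetime of $u$.

Sliding-window sequences have $\nu(u)=0$ for all $u$. Deletion-only sequences have $\nu(u)\le1$, because any two lifetimes intersect.

An *adaptive adversary* fixes $f$ in advance but chooses each update after seeing all earlier outputs and random choices.

## 4 A Deterministic Algorithm under the Sliding-Window Setting

We want to call Static only when the optimum may have changed noticeably. Two natural tests for this fail.

- Summing the singleton values of new elements triggers too often. For $f(S)=\min\{|S|,1\}$, every insertion looks as valuable as the whole optimum.
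- Measuring gains against a single greedy set can miss real changes. Let $f(S)=1$ if $z\in S$, and $f(S)=|S|$ otherwise. Once the greedy set contains $z$, all gains are zero while the optimum keeps growing.

Measuring against $\ell$ disjoint sets avoids both problems. A *weighted list* is a sequence of distinct elements built by Algorithm 1. Each list has its own sets $Z_1,\dots,Z_\ell$, which start empty. If their values are stored, each call costs $\ell$ queries.

> **Algorithm 1:** $\mathrm{Append}(L,u)$
>
> 1. Choose $i\in\{1,\dots,\ell\}$ maximizing $f(u\mid Z_i)$, and set $w(u)\leftarrow f(u\mid Z_i)^+$.
> 2. If $w(u)>0$, add $u$ to $Z_i$.
> 3. Put $u$ at the end of $L$.

We write $w(X)=\sum_{u\in X}w(u)$ and identify a prefix of a list with its set of elements.

**Lemma 2.** *Let $P\subseteq Q$ be prefixes of a weighted list, possibly empty. For every $Y\subseteq\mathcal N$,*

$$(1-1/\ell)\,\mathrm{OPT}(Y\cup Q)\le \mathrm{OPT}(Y\cup P)+w(Q\setminus P),\tag{2}$$

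$$w(Q)\le\ell\cdot\mathrm{OPT}(Q).\tag{3}$$

Eqn. (2) says that a light block at the end of a list can be ignored, whatever other elements are present. With $P=\emptyset$, it says the same about a light block at the beginning. Eqn. (3) limits the number of heavy blocks.

WindowRebuild keeps the alive elements in two weighted lists. The list $A$ holds the older elements, ordered from youngest to oldest, so deletions remove its last element. The list $B$ holds the newer elements in insertion order.

> **Algorithm 2:** WindowRebuild
>
> **Initialize:** $A,B\leftarrow$ empty lists; $S\leftarrow\emptyset$; $\theta\leftarrow0$; $d\leftarrow0$.
>
> On update $t$, which inserts or deletes $u$:
>
> 1. If $u$ is inserted, call $\mathrm{Append}(B,u)$ and set $d\leftarrow d+w(u)$.
> 2. Else, if $u\in A$, remove $u$ from $A$ and set $d\leftarrow d+w(u)$.
> 3. Else, *start a new epoch*. Build a fresh list $A$, with new weights, by appending the elements of $V_t$ from youngest to oldest. Replace $B$ by a fresh empty list.
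> 4. If Line 3 was executed or $d>\theta$, *start a new phase*:
>    - Set $\theta\leftarrow(w(A)+w(B))/\ell^2$ and $d\leftarrow0$.
>    - Let $A^-$ and $B^-$ be the longest prefixes of $A$ and $B$ of weight at most $\theta$.
>    - Let $A^+$ be the longest suffix of $A$ of weight at most $\theta$.
>    - Set $W\leftarrow V_t\setminus(A^-\cup B^-\cup A^+)$ and $S\leftarrow\mathrm{Static}(W)$.
> 5. Output $S$.

The first epoch and phase start at time $0$, with $W=\emptyset$. We write $A_t,B_t$ for the lists after update $t$, and call $W$ the *working set* of its phase. Removing $A^+$ keeps $S$ alive throughout the phase. Removing $A^-$ and $B^-$ keeps negligible elements from being processed at many different scales. Four applications of Eqn. (2) show that little value is lost.

**Lemma 3.** *After every update $t$, the current working set satisfies $W\subseteq V_t$ and $\mathrm{OPT}(W)\ge(1-12/\ell)\,\mathrm{OPT}(V_t)$.*

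There can be as many phases as updates. However, each element takes part in only a few of them.

**Lemma 4.** *Within one epoch, each element belongs to at most $(4\ell^2+1)\lceil2\log_2\ell\rceil$ working sets.*

**Theorem 1.** *On every sliding-window sequence, WindowRebuild outputs after each update $t$ a set $S\subseteq V_t$ with*

$$f(S)\ge(1-\epsilon)\,\alpha\,\mathrm{OPT}(V_t).$$

*It makes $O(q\epsilon^{-2}\log\frac1\epsilon)$ amortized queries per update. In particular, there is a deterministic $(1/2-\epsilon)$-approximation with $O(\epsilon^{-3}\log\frac1\epsilon)$ amortized queries.*

**Discussion of Theorem 1:** Inserting $n$ elements and reading the last output solves static USM. By (F3), no constant above $1/2$ is therefore achievable with subexponential amortized cost. The same argument applies to the first solution of a deletion-only instance.

The working sets do not depend on the answers of Static. We may therefore use randomized double greedy instead. On every fixed sequence, this gives expected ratio $1/2-\epsilon$ with $O(\epsilon^{-2}\log\frac1\epsilon)$ amortized queries.

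**Remark:** The output is a subset of $W$ and changes only between phases. Hence each element enters the solution only $O(\epsilon^{-2}\log\frac1\epsilon)$ times.

## 5 A Randomized Algorithm for Unknown Deletion Orders

When the deletion order is unknown, we cannot set aside the elements that are about to leave. RandomRepair instead repairs a damaged solution by adding a sample of the surviving old elements. Each phase has a limited number of repair trials, and the algorithm rebuilds if it runs out.

In Algorithm 3, $B$ is a weighted list and $A$ is an ordinary set.

> **Algorithm 3:** RandomRepair
>
> **Initialize:** $A\leftarrow\emptyset$; $B\leftarrow$ empty list; call NewPhase at time $0$.
>
> On update $t$, which inserts or deletes $u$:
>
> 1. If $u$ is inserted, store $f(\{u\})$, call $\mathrm{Append}(B,u)$ and set $d\leftarrow d+w(u)$. If $d>v/\ell$, call NewPhase.
> 2. Else, if $u\in B$, *start a new epoch*. Set $A\leftarrow V_t$, replace $B$ by a fresh empty list, and call NewPhase.
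> 3. Else, remove $u$ from $A$ and from $S$. While $b>0$ and no trial has succeeded in this update, perform a *trial*:
>    - Set $b\leftarrow b-1$ and draw a new sample $R$ of $A$.
>    - If $f(S\cup R)\ge(1-3/\ell)v$, the trial *succeeds* and $Y\leftarrow S\cup R$.
>
>    If no trial succeeded in this update, call NewPhase.
> 4. Output $Y$.
>
> **Procedure** NewPhase:
>
> - Set $M\leftarrow\max\{f(T):T\subseteq V_t,\ |T|\le1\}$.
> - Set $W\leftarrow\{u\in V_t:\ \ell\,|V_t|\,f(\{u\})>M\}$.
> - Set $S\leftarrow\mathrm{Static}(W)$, $Y\leftarrow S$, $v\leftarrow f(S)$, $d\leftarrow0$ and $b\leftarrow|W|$.

A phase starting at time $s$ *handles* the updates after $s$, up to and including the one that starts the next phase. Its working set $W$ and its *value* $v$ stay fixed.

### 5.1 The Approximation Ratio of RandomRepair

The algorithm evaluates each set before outputting it. Its ratio therefore does not depend on the random choices.

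**Lemma 5.** *A phase starting at time $s$ has value $v$ satisfying*

$$\tfrac16\,\mathrm{OPT}(V_s)\le\alpha(1-1/\ell)\,\mathrm{OPT}(V_s)\le v\le\mathrm{OPT}(V_s).\tag{4}$$

*After every update $t$, the output satisfies $Y\subseteq V_t$ and $f(Y)\ge(1-6/\ell)\,\alpha\,\mathrm{OPT}(V_t)$.*

### 5.2 Complexity Analysis of RandomRepair

Suppose that update $t$ deletes $u$ in Line 3. Define its *damage* as

$$e_t=\mathbb E\big[f(u\mid R)^+\big],\qquad R\text{ a sample of }A_t.$$

All other updates have damage $0$. Damage is determined by the updates up to time $t$, and the algorithm never computes it.

The next lemma holds for every deletion order, so it also holds for an order chosen adaptively.

**Lemma 6.** *For every time $s$, the total damage of the later updates in the same epoch is at most $\ell\cdot\mathrm{OPT}(A_s)$.*

Consider a deletion in Line 3 at time $t$, handled by a phase with start $s$ and value $v$. Call it *mild* if $\sum_{s<\tau\le t}e_\tau\le v/\ell$.

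**Lemma 7.** *At a mild deletion, each trial succeeds with probability at least $1/(6\ell)$, conditioned on the entire history before that trial.*

Call a phase *justified* if at least one of the following holds:

1. It is the last phase of its epoch.
2. It is ended by an insertion.
3. It handles a deletion in Line 3 that is not mild.

An unjustified phase spends all its trials on mild deletions, so Lemma 7 bounds its cost. Eqn. (3) and Lemma 6 bound the number of justified phases.

**Lemma 8.** *Within one epoch, each element belongs to the working sets of at most $(24\ell^2+2)\lceil\log_2(6\ell n^2)\rceil$ justified phases.*

**Lemma 9.** *Each element $u$ is alive in at most $\nu(u)+2$ epochs.*

**Theorem 2.** *Suppose an adaptive adversary makes $m\ge1$ updates, with at most $n$ elements alive at any time. After every update $t$, RandomRepair outputs $Y\subseteq V_t$ with $f(Y)\ge(1-\epsilon)\,\alpha\,\mathrm{OPT}(V_t)$. Its expected total number of queries is*

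$$O\!\left(q\,\epsilon^{-2}\log\frac n\epsilon\right)\cdot\mathbb E\Big[\sum_{u\text{ inserted}}(\nu(u)+1)\Big].$$

*In particular, deletion-only sequences admit a $(1/2-\epsilon)$-approximation with $O(\epsilon^{-3}\log\frac n\epsilon)$ expected amortized queries.*

**Remark:** Double greedy can replace (F1) here too. Let Static return the best of one deterministic run and $O(\epsilon^{-1}\log(m/\delta))$ randomized runs, where $\delta\in(0,1/2]$. Each randomized run attains ratio $(1-\epsilon)/2$ with probability at least $\epsilon/2$. By a union bound, all outputs then have ratio at least $1/2-\epsilon$ with probability at least $1-\delta$. The complexity analysis needs only the ratio $1/3$, which the deterministic run guarantees.

## 6 Conclusion

Unconstrained submodular maximization has approximation threshold $1/2$ under insertions, under deletions and over sliding windows. The threshold can be approached with constant amortized query complexity for insertions and windows, and with logarithmic complexity for deletions in an unknown order.

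We do not settle the fully dynamic problem, since Theorem 2 gives no saving when nesting numbers are very large. We also leave open whether randomization or the factor $\log n$ is necessary for deletion-only sequences.

## References

- Alaluf, N., Ene, A., Feldman, M., Nguyen, H. L., and Suh, A. Optimal streaming algorithms for submodular maximization with cardinality constraints. *ICALP*, 2020.
- Anonymous. Unconstrained submodular maximization in dynamic setting. Manuscript, OpenReview, 2025. Cited from memory.
- Banihashem, K., Biabani, L., Goudarzi, S., Hajiaghayi, M., Jabbarzade, P., and Monemizadeh, M. Dynamic non-monotone submodular maximization. *NeurIPS*, 2023.
- Bernstein, A., Probst Gutenberg, M., and Saranurak, T. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. *FOCS*, 2020.
- Buchbinder, N. and Feldman, M. Deterministic algorithms for submodular maximization problems. *ACM Transactions on Algorithms*, 14(3), 2018.
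- Buchbinder, N., Feldman, M., Naor, J., and Schwartz, R. Submodular maximization with cardinality constraints. *SODA*, 2014.
- Buchbinder, N., Feldman, M., Naor, J., and Schwartz, R. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM Journal on Computing*, 44(5), 2015a.
- Buchbinder, N., Feldman, M., and Schwartz, R. Online submodular maximization with preemption. *SODA*, 2015b.
- Chen, X. and Peng, B. On the complexity of dynamic submodular maximization. *STOC*, 2022.
- Feige, U., Mirrokni, V. S., and Vondrák, J. Maximizing non-monotone submodular functions. *SIAM Journal on Computing*, 40(4), 2011.
- Feldman, M., Harshaw, C., and Karbasi, A. Simultaneous greedys: A Swiss army knife for constrained submodular maximization. arXiv:2009.13998, 2020.
- Graur, A., Gupta, A., Pittu, M. R., and Svensson, O. Non-adaptive submodular function maximization. arXiv:2612.43047, 2026.
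- Gupta, M. and Peng, R. Fully dynamic $(1+\epsilon)$-approximate matchings. *FOCS*, 2013.
- Hajiaghayi, M. Fully dynamic unconstrained submodular maximization. arXiv:2610.38865, 2026.
- Han, K., Cao, Z., Cui, S., and Wu, B. Deterministic approximation for submodular maximization over a matroid in nearly linear time. *NeurIPS*, 2020.
- Han, K., Cui, S., Zhu, T., Tang, J., Wu, B., and Huang, H. The power of randomization: Efficient and effective algorithms for constrained submodular maximization. arXiv:2106.07116, 2021.
- Iyer, R., Jegelka, S., and Bilmes, J. Fast semidifferential-based submodular function optimization. *ICML*, 2013.
- Lattanzi, S., Mitrović, S., Norouzi-Fard, A., Tarnawski, J., and Zadimoghaddam, M. Fully dynamic algorithm for constrained submodular optimization. *NeurIPS*, 2020.
- Monemizadeh, M. Dynamic submodular maximization. *NeurIPS*, 2020.

## A Missing Proofs from Section 4

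### A.1 Proof of Lemma 2

Let $Z_1,\dots,Z_\ell$ be the sets of the list just after $Q$ has been appended. Let $Z_i^{<u}$ be the $i$-th set just before $u$ was appended. Choose $O\subseteq Y\cup Q$ with $f(O)=\mathrm{OPT}(Y\cup Q)$.

The sets $Z_i$ are disjoint, so a uniformly chosen one contains each element with probability at most $1/\ell$. Lemma 1, applied to $g(X)=f(O\cup X)$, gives

$$\frac1\ell\sum_{i=1}^{\ell}f(O\cup Z_i)\ge(1-1/\ell)f(O).\tag{5}$$

Fix $i$. Start from $(O\cup Z_i)\cap(Y\cup P)$, whose value is at most $\mathrm{OPT}(Y\cup P)$. The remaining elements of $O\cup Z_i$ lie in $Q\setminus P$, and we add them in list order. When $u$ is added, the current set contains $Z_i^{<u}$. Its marginal gain is therefore at most $f(u\mid Z_i^{<u})\le w(u)$. Since weights are non-negative,

$$f(O\cup Z_i)\le\mathrm{OPT}(Y\cup P)+w(Q\setminus P).$$

Together with Eqn. (5), this proves Eqn. (2).

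Appending $u$ increases $\sum_i f(Z_i)$ by exactly $w(u)$. Hence

$$w(Q)=\sum_{i=1}^{\ell}\big(f(Z_i)-f(\emptyset)\big)\le\ell\cdot\mathrm{OPT}(Q),$$

which is Eqn. (3). ∎

### A.2 Proof of Lemma 3

Let $s\le t$ be the start of the current phase. The elements inserted or deleted in updates $s+1,\dots,t$ have total weight at most $\theta$. The deleted ones form a suffix of $A_s$, so they lie in $A^+$. Thus $W\subseteq V_t$.

Put $X_0=A_s\cup B_t$ and $H=\mathrm{OPT}(X_0)$. Since $V_t\subseteq X_0$, we have $H\ge\mathrm{OPT}(V_t)$. Both $A_s$ and $B_s$ are prefixes of weighted lists, so Eqn. (3) gives

$$\theta=\frac{w(A_s)+w(B_s)}{\ell^2}\le\frac{2H}{\ell}.$$

Let $A'=A_s\setminus A^+$, which is a prefix of $A_s$. We pass from $X_0$ to $W$ in four steps. Step $j$ replaces $X_{j-1}=Y\cup Q$ by $X_j=Y\cup P$, with the following choices.

| $j$ | $Y$ | $Q$ | $P$ |
|---|---|---|---|
| 1 | $A_s$ | $B_t$ | $B_s$ |
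| 2 | $B_s$ | $A_s$ | $A'$ |
| 3 | $(A'\setminus A^-)\cup B_s$ | $A'\cap A^-$ | $\emptyset$ |
| 4 | $W$ | $B^-$ | $\emptyset$ |

In every row, $P\subseteq Q$ are prefixes of one weighted list and $w(Q\setminus P)\le\theta$. By Eqn. (2),

$$\mathrm{OPT}(X_{j-1})-\mathrm{OPT}(X_j)\le\frac{\mathrm{OPT}(X_{j-1})}{\ell}+\theta\le\frac{3H}{\ell}.$$

As $X_4=W$, summing over $j$ gives $\mathrm{OPT}(W)\ge(1-12/\ell)H$. ∎

### A.3 Proof of Lemma 4

Fix an epoch, and define

$$\Lambda_t=w(A_t)+w(B_t),\qquad D_t=w(B_t)-w(A_t).$$

Within the epoch, each update increases $D_t$ by the weight of the element inserted or deleted.

We first count phases at one scale. Fix $x>0$, and let $s_1<\dots<s_c$ be the phase starts in this epoch with $\Lambda_{s_j}\in[x,2x)$. For $j<c$, the phase starting at $s_j$ is not the last of the epoch, so it ends because $d>\theta\ge x/\ell^2$. Hence $D_{s_{j+1}}-D_{s_j}>x/\ell^2$. Also $|D_{s_j}|\le\Lambda_{s_j}<2x$ for every $j$. Therefore $(c-1)x/\ell^2<4x$, and $c\le4\ell^2+1$.

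Now fix an element $u$. Let $h$ be the weight of the prefix of its list that ends at $u$. Lists change only at their ends, so $h$ stays fixed while $u$ is alive in this epoch.

Suppose $u$ belongs to the working set built at time $s$. Then $u\notin A^-\cup B^-$, which implies $h>\Lambda_s/\ell^2$. Clearly $h\le\Lambda_s$. Thus $h>0$ and $\Lambda_s\in[h,\ell^2h)$. This range is covered by $\lceil2\log_2\ell\rceil$ intervals of the form $[x,2x)$, and the lemma follows. ∎

### A.4 Proof of Theorem 1

By Lemma 3 and $12/\ell\le\epsilon$, we have $S\subseteq V_t$ and

$$f(S)\ge\alpha\,\mathrm{OPT}(W)\ge(1-\epsilon)\,\alpha\,\mathrm{OPT}(V_t).$$

In a sliding-window sequence, Line 3 is reached only when $A$ is empty. Each element is therefore alive in at most two epochs, first in $B$ and then in $A$. It is appended at most twice, at a total cost of $2\ell$ queries. By Lemma 4, it belongs to $O(\ell^2\log\ell)$ working sets, and we charge it $q$ queries for each. Apart from one query for $f(\emptyset)$, this accounts for all queries.

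For the last claim, apply (F1) with $\eta=\epsilon/2$. Then $\alpha=(1-\epsilon)/2\ge1/3$, $q=O(1/\epsilon)$ and $(1-\epsilon)\alpha\ge1/2-\epsilon$. ∎

## B Missing Proofs from Section 5

### B.1 Proof of Lemma 5

By submodularity and non-negativity, every marginal gain of $u$ is at most $f(\{u\})$. The singleton values of the elements of $V_s\setminus W$ sum to at most $M/\ell\le\mathrm{OPT}(V_s)/\ell$. Hence

$$\mathrm{OPT}(W)\ge(1-1/\ell)\,\mathrm{OPT}(V_s).$$

Eqn. (4) follows from the guarantee of Static, since $\alpha\ge1/3$ and $\ell\ge2$.

Now let $s\le t$ be the most recent phase start. The output is either the set computed at time $s$ or the set of a successful trial, and it is replaced at every deletion. So $Y\subseteq V_t$ and $f(Y)\ge(1-3/\ell)v$.

We have $V_t\subseteq A_s\cup B_t$ and $w(B_t\setminus B_s)\le v/\ell$. Eqns. (2) and (4) give

$$(1-1/\ell)\,\mathrm{OPT}(V_t)\le\mathrm{OPT}(V_s)+v/\ell\le(1+1/\ell)\,\mathrm{OPT}(V_s).$$

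Consequently,

$$f(Y)\ge\frac{(1-3/\ell)(1-1/\ell)^2}{1+1/\ell}\,\alpha\,\mathrm{OPT}(V_t)\ge(1-6/\ell)\,\alpha\,\mathrm{OPT}(V_t).\qquad∎$$

### B.2 Proof of Lemma 6

Fix the update sequence. Let $u_1,\dots,u_c$ be the elements deleted in Line 3 after time $s$ in the same epoch, at times $t_1<\dots<t_c$. Draw one auxiliary sample $R$ of $A_s$, and define

$$T=\{u_j:\ u_j\in R\text{ and }f(u_j\mid R\cap A_{t_j})>0\}.$$

Build $T$ in decreasing order of $j$. The elements added before $u_j$ belong to $R$ and are deleted after $t_j$, so they lie in $R\cap A_{t_j}$. Submodularity and $f(\emptyset)\ge0$ give

$$\mathrm{OPT}(A_s)\ge f(T)\ge\sum_{j=1}^{c}\mathbf 1[u_j\in R]\cdot f(u_j\mid R\cap A_{t_j})^+.$$

The set $R\cap A_{t_j}$ is a sample of $A_{t_j}$. It is independent of the event $u_j\in R$, because $u_j\notin A_{t_j}$. The right-hand side therefore has expectation $\frac1\ell\sum_j e_{t_j}$. ∎

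### B.3 Proof of Lemma 7

Condition on the history before a trial at a mild deletion at time $t$. This fixes the updates so far, the phase start $s$, the set $S_s$ returned by Static, and $v=f(S_s)$.

Draw an auxiliary sample $R$ of $A_s$, and put $Y_\tau=(S_s\cup R)\cap V_\tau$ for $s\le\tau\le t$. The set evaluated in the trial has the same distribution as $Y_t$. Lemma 1, applied to $g(X)=f(S_s\cup X)$, gives

$$\mathbb E[f(Y_s)]\ge(1-1/\ell)v.$$

Insertions do not change $Y_\tau$. Suppose update $\tau\in(s,t]$ deletes $u$, necessarily in Line 3. If $u\notin Y_{\tau-1}$, nothing changes. Otherwise, since $R\cap A_\tau\subseteq Y_\tau$,

$$f(Y_{\tau-1})-f(Y_\tau)=f(u\mid Y_\tau)\le f(u\mid R\cap A_\tau).$$

In both cases the decrease is at most $f(u\mid R\cap A_\tau)^+$, whose expectation is $e_\tau$. As the deletion at time $t$ is mild,

$$\mathbb E[f(Y_t)]\ge(1-1/\ell)v-\sum_{s<\tau\le t}e_\tau\ge(1-2/\ell)v.$$

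If $v=0$, the trial always succeeds. Otherwise, let $p$ be its success probability. Since $Y_t\subseteq V_s$, Eqn. (4) gives $f(Y_t)\le6v$. Hence

$$(1-2/\ell)v\le\mathbb E[f(Y_t)]\le(1-3/\ell)v+6vp,$$

and $p\ge1/(6\ell)$. ∎

### B.4 Proof of Lemma 8

Fix an epoch and $x>0$. We count the justified phases whose value lies in $[x,2x)$.

At most one of them is the last phase of the epoch.

Suppose $c\ge1$ of them are ended by insertions, and let $s$ be the start of the last of these. Each earlier one increased $w(B)$ by more than $x/\ell$. By Eqns. (3) and (4),

$$(c-1)x/\ell\le w(B_s)\le\ell\cdot\mathrm{OPT}(V_s)<12\ell x.$$

So $c\le12\ell^2+1$.

Suppose $c'\ge1$ of them handle a deletion in Line 3 that is not mild, and let $s'$ be the start of the first of these. They handle disjoint sets of updates, and each incurs damage above $x/\ell$ within the epoch. By Lemma 6 and Eqn. (4),

$$c'x/\ell<\ell\cdot\mathrm{OPT}(A_{s'})<12\ell x.$$

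So $c'\le12\ell^2$. In total, at most $24\ell^2+2$ justified phases have value in $[x,2x)$.

Now suppose $u$ belongs to the working set built at time $s$. Then $f(\{u\})>0$ and $M<\ell n f(\{u\})$. Subadditivity gives $\mathrm{OPT}(V_s)\le nM$, and clearly $\mathrm{OPT}(V_s)\ge f(\{u\})$. By Eqn. (4),

$$f(\{u\})/6\le v<\ell n^2f(\{u\}).$$

This range is covered by $\lceil\log_2(6\ell n^2)\rceil$ intervals of the form $[x,2x)$. ∎

### B.5 Proof of Lemma 9

Let $t_1<\dots<t_c$ be the epoch starts strictly inside the lifetime of $u$, so that $u$ is alive in $c+1$ epochs. For $j\ge2$, the element deleted at time $t_j$ belonged to $B$, and hence was inserted after $t_{j-1}$. These $c-1$ elements have pairwise disjoint lifetimes contained in that of $u$. Thus $c-1\le\nu(u)$. ∎

### B.6 Proof of Theorem 2

The approximation guarantee follows from Lemma 5.

Each insertion costs $\ell+1$ queries. A phase with working set $W$ costs at most $q|W|$ queries for Static, one for $v$, and $|W|$ for trials. There are at most $m+1$ phases. The total number of queries is therefore at most

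$$O(\ell m)+(q+1)\sum_{\text{phases}}|W|.\tag{6}$$

By Lemmas 8 and 9, every execution satisfies

$$\sum_{\text{justified phases}}|W|\le(24\ell^2+2)\lceil\log_2(6\ell n^2)\rceil\sum_{u\text{ inserted}}(\nu(u)+2).\tag{7}$$

An unjustified phase ends in Line 3 with $b=0$. It has thus performed exactly $|W|$ trials, all at mild deletions. Whether a deletion is mild is determined before its trials begin, and the trials stop at the first success. By Lemma 7, each mild deletion has at most $6\ell$ trials in conditional expectation. Hence

$$\mathbb E\Big[\sum_{\text{unjustified phases}}|W|\Big]\le6\ell m.\tag{8}$$

At least $m/2$ updates are insertions. Substituting Eqns. (7) and (8) into Eqn. (6) proves the query bound.

For deletion-only sequences, $\nu(u)\le1$ for every $u$. Applying (F1) with $\eta=\epsilon/2$, as in Theorem 1, gives the last claim. ∎
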